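# Guarded Kleene algebra with tests has no finite Salomaa-style axiomatization, but one cancellation rule completes it

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known completeness theorems for the axioms of Guarded Kleene Algebra with Tests (GKAT) use a uniqueness rule for systems of n equations, for every n. We prove that no finite part of this family suffices, even together with the least-fixpoint rule and any finite set of sound equations. In particular, the original axioms of GKAT are incomplete. We also prove that one cancellation rule with two premises can replace the whole family. This gives a finite complete system for bisimilarity, and a finite complete system with two judgments for language equivalence.

## 1. The problem and the results

Fix finite nonempty sets of actions and primitive tests. *Atoms* are the truth assignments to the primitive tests. GKAT expressions [1] are

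e, f ::= b | a | e +_b f | e;f | e^(b),

where b is a Boolean test and a is an action. The last three forms mean if-then-else, sequencing and while. Let E(e) be the sum of the atoms on which e terminates without performing an action. Call e *productive* if E(e) = 0.

The system **G** of [1] consists of equational logic, Boolean algebra on tests (with b;c = bc), and the following.

- U1: e +_b e = e
- U2: e +_b f = f +_¬b e
- U3: (e +_b f) +_c g = e +_bc (f +_c g)
- U4: e +_b f = b;e +_b f
- U5: e;g +_b f;g = (e +_b f);g
- S1–S5: (e;f);g = e;(f;g), 0;e = 0, e;0 = 0, 1;e = e, e;1 = e
- W1: e^(b) = e;e^(b) +_b 1
- W2: (e +_c 1)^(b) = (c;e)^(b)
- W3: from g = e;g +_b f, with e productive, infer g = e^(b);f

Let **G₀** be G without S3 (e;0 = 0). G is sound for equality of guarded-string languages L(e) [1], and G₀ is sound for bisimilarity ∼ [2]. Two further rules have been proposed.

**UAₙ.** A system of at most n equations

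xᵢ = eᵢ₁;x₁ +_{bᵢ₁} (⋯ (eᵢₙ;xₙ +_{bᵢₙ} dᵢ)),

with all eᵢⱼ productive, has at most one solution up to provable equality. We allow the dᵢ to be arbitrary expressions.

**LFP.** Add a partial order ≤ that extends Boolean implication, has least element 0, and makes the operations monotone. From e;g +_b f ≤ g infer e^(b);f ≤ g.

### Previous results

- G with *all* the UAₙ is complete for languages (Smolka et al. [1, §6]). G₀ with all the UAₙ is complete for bisimilarity (Schmid et al. [2]).
- The infinite scheme is unnecessary for the skip-free fragment (Kappé, Schmid and Silva [3]; see also [4]). This builds on work of Grabmayer and Fokkink [5] on Milner's axioms, whose completeness was later established by Grabmayer [6].
- There are complete calculi that use cyclic proofs [7], or extend the language with goto and environments [10].

Whether full GKAT can be axiomatized without the scheme was left open in [1]; see [3, §9]. Kappé [8, §3.1] lists completeness of both the W3 system and the LFP system as open. The former was still reported open in 2026 [12].

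### New results

**Theorem 1.** Assume at least four primitive tests. For every n there are bisimilar expressions, using a single action, whose equality is not derivable in G + UAₙ + LFP.

Call an equation scheme *sound* if all its instances, over all alphabets, are language equalities.

**Corollary 2.** For every n and every finite set of sound equation schemes, G + UAₙ + LFP extended by these schemes fails to prove some bisimilarity, and hence some language equality.

Now fix an action a and consider the rule

**(C)** from e;0 = f;0 and e;a;0 = f;a;0, infer e = f.

**Theorem 3.**

1. If e ∼ f, then G₀ proves e;0 = f;0.
2. G₀ + (C) is sound and complete for bisimilarity.
3. Take two judgments: =₀, governed by G₀ + (C), and =, governed by G. Add the rule "from e =₀ f infer e = f". Then = is sound and complete for language equivalence.

Theorem 1 also shows that the candidate axioms for star fragments in [11] are not complete in general, since GKAT is one of their instances.

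### Method

As background, we recall a correspondence used in Weighted GKAT (Van Koevering, Różowski and Silva [9], following [1, 13]): solutions of an automaton's equations are its homomorphisms into the automaton of expressions modulo a congruence.

For Theorem 1 we construct a congruence, strictly finer than language equivalence, for which small systems still have unique solutions. For Theorem 3 we construct solutions of minimal automata. There, expressions h;0 play the role of the *return values* of [9], which satisfy v;e = v.

The paper [9] does not consider finite axiomatizability or LFP. Its closing question about removing the uniqueness axiom is answered, for unweighted GKAT, by the case n = 1 of Theorem 1.

## 2. Operational semantics on lists

We use the usual derivative automaton [1, 2], with products flattened. Its states are finite lists of expressions, and juxtaposition is concatenation.

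On an atom β, a list s has an outcome D(s,β). This is 0 (reject), 1 (accept), or a move (a,s′). The empty list nil accepts every atom. The outcome D(e k,β) is 0, D(k,β) or (a,uk) according as D(e,β) is 0, 1 or (a,u). For single expressions:

- A test b accepts β if β ≤ b, and rejects otherwise.
- D(a,β) = (a,nil).
- e +_b f has the outcome of e if β ≤ b, and that of f otherwise.
- e;f has the outcome of the list e f.
- e^(b) accepts if β ≰ b. If β ≤ b and D(e,β) = (a,u), its outcome is (a, u e^(b)). Otherwise it rejects.

For a word v of atoms, s·v is the list reached by the corresponding moves, if they all exist. A structural induction shows that each list reaches only finitely many lists. So if s·β^ℓ exists for all ℓ, then s·β^{ℓ!} is eventually constant. We denote this value by s·β^ω.

## 3. The unprovable equation

Fix n and put N = n+1. Choose ten distinct atoms α, γ₀, γ₁, γ₂, κ, μ, π, δ, ε, σ.

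The automaton M has states gᵢⱼ and hᵢⱼ, for i = 0,1,2 and j ∈ ℤ/N, and seven further states. Write gᵢ for gᵢ₀. Every move performs the action a. For each i there is a cycle of γᵢ-edges

gᵢⱼ → hᵢⱼ → gᵢ,ⱼ₊₁.

The three states hᵢ₀ accept σ. The remaining behaviour is in the table, and everything unlisted is rejected.

| State | Further edges | Accepts |
|---|---|---|
| g₀ⱼ | κ→q₁, μ→m, γ₂→g₂, ε→w | |
| h₀ⱼ | κ→q₂ | |
| g₁ⱼ | α→g₀, γ₂→g₂, π→p | γ₀ |
| h₁ⱼ | α→r | |
| g₂ⱼ | α→g₀, π→p, μ→m | γ₀, δ |
| h₂ⱼ | α→p | |
| q₁ | κ→q₂, γ₁→g₁, μ→y, δ→y, ε→w | |
| q₂ | κ→q₁, γ₂→g₂ | γ₁, δ |
| p | μ→m | π, ε |
| m | γ₁→g₁, δ→y | |
| r | α→p | γ₂ |
| y | | γ₀, γ₁, γ₂ |
| w | | γ₁, γ₂, κ, μ, π |

All states have nonempty languages, and these languages are distinct. Indeed, different rows differ in their outgoing or accepted atoms, and σ identifies positions on each cycle.

A list *lies over* a state z if it has the same language as z. If s lies over z and z has a β-edge to z′, then s·β exists and lies over z′.

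We now write two programs for g₁, using this notation:

- {β₁:e₁, …, βₖ:eₖ} means e₁ +_{β₁} (⋯ (eₖ +_{βₖ} 1)).
- For a state z, z{…} means a;t_z;{…}, where t_z is the sum of the atoms that z does not reject.
- For clause lists X and Y, put Cᵢ(X / Y) = c₀;c₀^(γᵢ), where c_N = 1 and cⱼ = gᵢⱼ{X, γᵢ: hᵢⱼ{Y, γᵢ: cⱼ₊₁}}.

Say that e *implements z with exits H* if e performs a and then follows M from z until e terminates. Moreover, if e terminates on β, then at that point M moves to H(β) if H lists β, and accepts otherwise. Put

H_A = (α→g₀, μ→m), H_B = (α→p, π→p, κ→q₁, μ→m, ε→w).

Each row below follows from the table of M and the preceding rows.

| Expression | Implements | Exits |
|---|---|---|
| T₁ = C₀(κ:q₁{}, μ:m{} / ) | g₀ | κ→q₂, γ₁→g₁, γ₂→g₂, μ→y, δ→y, ε→w |
| T₂ = C₀( / κ:q₂{}) | g₀ | κ→q₁, μ→m, γ₂→g₂, ε→w |
| B₁ = C₁(α:T₁ / ) | g₁ | α→r, π→p, κ→q₂, γ₂→g₂, μ→y, δ→y, ε→w |
| B₂ = C₂(α:T₂ / ) | g₂ | H_B |
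| Q = q₂{γ₂:B₂} | q₂ | H_B |
| P = B₁;{α:r{}, γ₂:B₂, κ:Q, μ:y{}, δ:y{}} | g₁ | H_B |
| A₂ = C₂(π:p{} / α:p{}) | g₂ | H_A |
| A₁ = C₁(γ₂:A₂, π:p{} / α:r{α:p{}}) | g₁ | H_A |

Define

- K_A = (m{γ₁:A₁, δ:y{}})^(μ),
- K_B = {κ: q₁{κ:Q, γ₁:P, μ:y{}, δ:y{}}, μ: m{γ₁:P, δ:y{}}}^(κ+μ),
- F = K_B;{α: p{};K_A, π: p{};K_A, ε: w{}},
- K = (T₂;{γ₂:B₂};F)^(α).

Appending K_A reduces the exits H_A to the single exit α→g₀. Appending F does the same for H_B. The body of K therefore implements g₀ with this single exit, and appending K removes it. Hence

**e_N = A₁;K_A;K and f_N = P;F;K**

both implement g₁ with no exits. Thus e_N ∼ f_N.

## 4. Loops force equalities between states

A while loop has only one continuation for each atom. We use this to show that each of the three γᵢ-cycles can be programmed in only two ways.

### Staying and leaving

Let s = uk lie over z. A path v of M from z *stays in u* if u·v exists. In that case s·v = (u·v)k. Let In(u) be the set of endpoints of staying paths, including z. It depends only on u and z.

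A *β-step* is a β-edge of M taken at the end of a staying path v. The step *stays* if vβ stays, and *leaves* otherwise. A step with target outside In(u) must leave.

If a step leaves, then u·v accepts β and s·vβ = k·β. If a state of In(u) accepts β, then so does k. This gives two rules.

**(R1)** All leaving β-steps lead to the same list. So if one β-step leaves, every β-step with a different target in M stays.

**(R2)** If a state of In(u) accepts β, then all β-steps stay.

Applying (R2) to δ and to ε gives:

**(Y)** If y ∉ In(u), then In(u) cannot contain q₁ or m together with q₂ or some g₂ⱼ.

**(W)** If w ∉ In(u), then In(u) cannot contain p together with q₁ or g₀.

**Lemma 4.** Suppose s lies over a state of M and s·v = s, with v nonempty. Let u be the shortest prefix of s in which v stays. Then some letter of v is accepted by no state of In(u).

*Proof.* Cancelling the common suffix gives u·v = u. Write u = u₀e, where e is the last item. By minimality, u₀·v does not exist. So at some point along v the remainder of u₀ accepts a letter β, and e itself moves on β.

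If e were not a loop, all later lists would consist of proper subexpressions of e, and u could not recur. So e = f^(b) with β ≤ b. Every list reachable from u ends in e. Such a list does not accept β, whatever follows it. ∎

### Frames and modes

Let s lie over gᵢⱼ. A *frame* of s is a prefix u such that the γᵢ-step from s stays in u and no state of In(u) accepts γᵢ.

Call s *periodic* if s·γᵢ^ℓ = s for some ℓ > 0. Its *orbit* is {s·γᵢ^{2ℓ} : ℓ ≥ 0}. Its *canonical frame* is the shortest prefix in which all the paths γᵢ^ℓ stay. This is a frame by Lemma 4. Minimality gives a third rule, for any prefix u of any list s over a state of M.

**(R3)** Suppose s·v is periodic over gᵢⱼ and all paths vγᵢ^ℓ stay in u. Then the canonical frame u′ of s·v is a prefix of u·v, so In(u′) ⊆ In(u).

We abbreviate "enter a cycle and follow it until periodic" by

Γ₀ = αγ₀^ω, Γ₁ = γ₁γ₁^ω, Γ₂ = γ₂γ₂^ω,

and put J = Γ₂Γ₀. These operations compose from left to right.

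**Lemma 5.** Let u be a frame of s, where s lies over gᵢⱼ. Then In(u) contains exactly one of the two markers listed for i below, which defines the *mode* of u. Moreover, s satisfies the equations of that mode.

| i | Marker | Mode | Equations |
|---|---|---|---|
| 0 | q₁ | 1 | s·κκ = s·γ₀κ and s·κγ₁ = s·μγ₁ |
| 0 | q₂ | 2 | s·γ₀κκ = s·κ and s·γ₀κγ₂ = s·γ₂ |
| 2 | p | A | s·πμ = s·μ |
| 2 | g₀ | B | s·Γ₀ satisfies the mode 2 equations |
| 1 | p | A | s·Γ₂α = s·α, and s·Γ₂ satisfies the mode A equation for i = 2 |
| 1 | g₀ | B | s·Γ₀γ₂ = s·γ₂, and s·Γ₀ satisfies the mode 1 equations |

*Proof.* In every case hᵢⱼ ∈ In(u) and y ∉ In(u).

*Case i = 0.* The states g₁ and g₂ accept γ₀, so they are outside In(u). The κ-steps from s and s·γ₀ have different targets, so one of them stays by (R1). By (Y), exactly one of q₁, q₂ is in In(u).

In mode 1, the κ-steps to q₂ leave and those to q₁ stay. This gives the first equation. The μ-step from q₁ to y leaves, so the μ-step from s stays. The γ₁-steps to g₁ leave, which gives the second equation.

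In mode 2, the κ-steps to q₁ leave and those to q₂ stay. The γ₂-steps to g₂ leave. Both equations follow from (R1).

*Cases i = 1, 2.* Here w ∉ In(u), so by (W) at most one marker is present.

If the α-step from s leaves, all α-steps with target other than g₀ stay. Then p ∈ In(u), reached through r when i = 1. This is mode A.

Otherwise g₀ ∈ In(u), which is mode B. Since gᵢⱼ accepts γ₀, all paths αγ₀^ℓ then stay, and (R3) applies to s·Γ₀.

Let i = 2. By (Y), m and q₁ are outside In(u). In mode A, p accepts π, so the π-step from s stays. The μ-steps to m leave, which gives the equation. In mode B, the canonical frame of s·Γ₀ misses q₁, so it has mode 2.

Let i = 1. In mode A, r accepts γ₂, so all paths γ₂^ℓ stay. The canonical frame of s·Γ₂ misses g₀ by (R3), so it has mode A. The α-steps to g₀ leave, which gives s·Γ₂α = s·α.

In mode B, q₂ ∉ In(u) because q₂ accepts γ₁. So the canonical frame of s·Γ₀ has mode 1, and q₁ ∈ In(u). By (Y), the γ₂-steps to g₂ leave, which gives s·Γ₀γ₂ = s·γ₂. ∎

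The *mode of a periodic list* is the mode of its canonical frame. By (R3), it is constant on orbits. Applying the proof above to canonical frames gives three further facts about a periodic list s. In each, the steps in question leave, so (R1) applies.

**(O1)** If s lies over g₀ⱼ, then t·γ₂ is the same for all t in its orbit.

**(O2)** If s lies over g₂ⱼ and has mode A, then t·α is the same for all t in its orbit.

**(O3)** If s lies over g₂ⱼ and has mode B, then s·Γ₀ has mode 2. Also, t·μ is the same for all t in the union of the orbits of s and s·Γ₀.

### Labels

Derivations can change modes, so we record only part of this information.

A periodic list s over g₀ is *pure* if s·J^ℓ has mode 1 for every ℓ ≥ 0.

The *label* of a periodic list over g₁ is ∗ if t·Γ₀ is pure for some t in its orbit. Otherwise the label is its mode, A or B. An arbitrary list s over g₁ receives the label of s·γ₁^ω. Then

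label(s) = label(s·γ₁^{2N}). (1)

**Lemma 6.**

(a) Let x lie over q₁, with x·κ^ℓ = x for some ℓ > 0, and put t = x·κΓ₂. Then x·Γ₁ has label B and t has mode B. The lists x·Γ₁, x·κγ₂, t·Γ₀γ₂ and all lists in the orbit of t have the same π-successor.

(b) Let s lie over g₁, with s·(πμΓ₁)^ℓ = s for some ℓ > 0. Then s has mode A.

*Proof.* (a) Take u from Lemma 4. No state of In(u) accepts κ, so w ∉ In(u). Both q₁ and q₂ are in In(u). Hence p ∉ In(u) by (W), and y ∈ In(u) by (Y).

By (R2), all γ₀-, γ₁- and γ₂-steps stay. In particular h₂₀ ∈ In(u). Its α-step to p leaves, so all α-steps to g₀ stay.

Thus every path from x or x·κ that uses only γᵢ-edges and α-edges into g₀ stays. By (R3), every periodic list over some g₁ⱼ or g₂ⱼ on such a path has mode B. For t′ in the orbit of x·Γ₁, (O3) then shows that t′·Γ₀J has mode 2, so t′·Γ₀ is not pure. Hence x·Γ₁ has label B. All π-steps leave, which gives the last assertion.

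(b) The list s is periodic. Take the word of the given cycle, append a γ₁-period of s, and apply Lemma 4. The state w accepts all of π, μ and γ₁, so w ∉ In(u). Since p ∈ In(u), (W) gives g₀ ∉ In(u). Now apply (R3). ∎

## 5. The countermodel

For lists s and t, write **s ≲ t** if

- L(s) ⊆ L(t), and
- s·v and t·v have the same label whenever both lie over g₁.

This is a preorder. For transitivity, note that a residual language squeezed between two copies of L(g₁) equals L(g₁).

Write s ≈ t if s ≲ t ≲ s. Equivalently, s ≲ t and L(s) = L(t).

For outcomes, write o ≲ o′ in any of these cases:

- o is 0, or a move to a list with empty language;
- both outcomes are 1;
- o = (a,s) and o′ = (a,t), with s ≲ t.

By (1), the label of a list is determined by labels further along. Therefore

s ≲ t if and only if D(s,β) ≲ D(t,β) for all β. (2)

The relation ≈ is preserved along edges of M. By choosing a common exponent, it is also preserved by the ω-operations.

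Say that a list has *type* 1, 2, A or B if it satisfies the corresponding equations of Lemma 5 with ≈ in place of =. Types are invariant under ≈. A list with a frame has the type given by that frame's mode. It may have the other type too, but the next lemma restricts this.

**Lemma 7.** Let s be periodic over g₀. The following cannot all hold:

1. the orbit of s contains a list of both types 1 and 2;
2. the orbit of s·Γ₂ contains a list of type A;
3. the orbit of s·J contains a list of type 1.

*Proof.* Suppose a list c has both types 1 and 2. Then c·κκκ ≈ c·γ₀κκ ≈ c·κ. So c° = c·κκ^ω satisfies the hypothesis of Lemma 6(a), and c° ≈ c·κ. The type equations give

c°·κγ₂ ≈ c·γ₂ and c°·γ₁ ≈ c·μγ₁. (3)

Assume 1–3, and take c from condition 1. Put t = c°·κΓ₂. By (3) and (O1), t ≈ s·Γ₂. So the orbit of t contains a list t′ of type A, and the orbit of t·Γ₀ contains a list d of type 1.

By Lemma 6(a), t has mode B. By (O3), d also has type 2. Hence z = d°·Γ₁ has label B, again by Lemma 6(a).

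Using in turn Lemma 6(a) for d°, then (3), (O1), and Lemma 6(a) for c°, we get

z·π = d°·κγ₂π ≈ d·γ₂π = t·Γ₀γ₂π = t′·π.

Using this, then the type of t′, (O3) and (3), we get

z·πμγ₁ ≈ t′·πμγ₁ ≈ t′·μγ₁ = d·μγ₁ ≈ d°·γ₁.

Thus z·πμΓ₁ ≈ z. All iterates of πμΓ₁ on z therefore have label B. By finiteness, one of them satisfies the hypothesis of Lemma 6(b), and so has mode A. This is a contradiction. ∎

**Proposition 8.** Let k₁,…,kₙ and k′₁,…,k′ₙ be lists. Suppose that for each i and β at least one of the following holds:

- D(kᵢ,β) ≲ D(k′ᵢ,β);
- D(kᵢ,β) ≲ (a,ukⱼ) and (a,uk′ⱼ) ≲ D(k′ᵢ,β), for some action a, list u and index j.

Then ukᵢ ≲ uk′ᵢ for all u and i.

*Proof.* Induction on the length of guarded strings gives L(ukᵢ) ⊆ L(uk′ᵢ) for all u and i.

Let R contain the pairs (s,s′) with s ≲ s′, and those with s ≲ ukⱼ and uk′ⱼ ≲ s′ for some u and j. By (2) and the hypothesis, R is closed under moves whose left target has nonempty language.

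Call a pair in R *matched* if both lists lie over the same state of M. For a matched pair all the languages involved are equal. So either s ≈ s′, or

s ≈ ukⱼ and s′ ≈ uk′ⱼ for some u and j. (4)

Matched pairs are closed under edges of M and ω-operations. It suffices to show that matched periodic lists over g₁ have equal labels.

**Step 1.** *If (s,s′) is a matched pair of periodic lists over gᵢ, then s·γᵢ^{2ℓ} and s′·γᵢ^{2ℓ} share a type for some ℓ.*

Write γ = γᵢ. If s·γ^ℓ ≈ s′·γ^ℓ for some ℓ, the claim follows from the invariance of types.

Otherwise choose a representation (u_ℓ, j_ℓ) as in (4) for each pair (s·γ^ℓ, s′·γ^ℓ). Whenever u_ℓ moves on γ, choose the next representation to be (u_ℓ·γ, j_ℓ). In the remaining case, call ℓ a *jump*. At a jump, u_ℓ accepts γ, and k_{j_ℓ}·γ lies over the same state of M as s·γ^{ℓ+1}.

Suppose there are finitely many jumps. Then some u_ℓ with ℓ even returns to itself under a positive power of γ. The canonical frame of u_ℓ k_{j_ℓ} is then a prefix of u_ℓ.

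Suppose there are infinitely many jumps. The state of M entered at a jump is determined by j_ℓ, so at most n states are entered at jumps. Since N > n, one of the N h-states of the cycle is never entered at a jump. Choose ℓ, necessarily even, so that s·γ^{ℓ+1} lies over that state. Then u_ℓ moves on γ. The next jump shows that k_{j_ℓ} does not accept γ, so no state of In(u_ℓ) accepts γ. Hence u_ℓ is a frame.

In both cases a prefix of u_ℓ is a frame of u_ℓ k_{j_ℓ}. Being a frame, and the mode, depend only on the prefix and the state of M. So the same prefix is a frame of u_ℓ k′_{j_ℓ}, with the same mode. Lemma 5 and (4) give the shared type.

The remaining steps use only Step 1 and the closure of matched pairs, so they are symmetric in s and s′.

**Step 2.** *In a matched pair of periodic lists over g₀, if one is pure then so is the other.*

First let x be any pure list. Then x·J is pure, and x·Γ₂ has mode A by (O3). By Lemma 7, no list in the orbit of x has type 2.

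Suppose s is pure and s′ is not. After applying a power of J, we may assume that s′ has mode 2. Apply Step 1 three times.

- For (s,s′), the shared type must be 1. So the orbit of s′ contains a list of both types.
- For (s·Γ₂, s′·Γ₂), the shared type must be A. Otherwise some t in the orbit of s·Γ₂ has type B. Then t·Γ₀ has type 2, but t·Γ₀ = s·J by (O2), and s·J is pure.
- For (s·J, s′·J), the shared type must be 1.

So s′ contradicts Lemma 7.

**Step 3.** *Matched periodic lists s, s′ over g₁ have equal labels.*

By Step 2, one has label ∗ exactly when the other does. Suppose their labels are A and B. By Step 1, some t in one of the two orbits has both types A and B.

Put x = t·Γ₀. The equations of these two types show that

- x has type 1;
- x·Γ₂ ≈ t·Γ₂, which has type A;
- x·J ≈ t·Γ₂Γ₀ ≈ x.

Since the labels are not ∗, x is not pure. So some x·J^ℓ has mode 2. As x ≈ x·J^ℓ, the list x also has type 2. This contradicts Lemma 7. ∎

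### Proof of Theorem 1

For expressions, put e ⊑ f if e k ≲ f k for every list k. Interpret ≤ as ⊑, and equality as ⊑ in both directions. We check the rules. Note that Proposition 8 also applies to fewer than n pairs, by repeating a pair.

*Monotonicity of choice and sequencing.* Choice is monotone by (2). Proposition 8 shows that k ≲ k′ implies uk ≲ uk′. Also (e;f)k ≈ e f k by (2). So sequencing is monotone.

*Equations.* Append any list k to both sides.

- For Boolean equalities, U1–U5, S2, S4 and W1, the two sides have identical outcomes.
- For S3, both languages are empty.
- S1 and S5 follow from the preceding paragraph.
- For W2, the bodies e +_c 1 and c;e have exactly the same moves, so Proposition 8 applies in both directions.

The inequalities 0 ≤ e and Boolean implications hold by (2).

*LFP.* Suppose e;g +_b f ⊑ g. For a list k, put k₁ = e^(b) f k and k′₁ = g k. If β ≰ b, or if e does not move on β, the first alternative of Proposition 8 holds. If β ≤ b and D(e,β) = (a,u), then D(k₁,β) = (a,uk₁) and (a,uk′₁) ≲ D(k′₁,β). Hence e^(b);f ⊑ g.

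*Monotonicity of loops.* If e ⊑ f, then e;f^(b) +_b 1 ⊑ f^(b) by W1. Now apply LFP.

*UAₙ and W3.* Given two solutions (xᵢ) and (x′ᵢ) and a list k, put kᵢ = xᵢk and k′ᵢ = x′ᵢk. On each atom, the i-th equation selects either dᵢ or a productive eᵢⱼ. If it selects dᵢ, or eᵢⱼ rejects, the first alternative of Proposition 8 holds. If eᵢⱼ moves, the second holds. By symmetry, the two solutions are equal in the model. W3 follows from UA₁ and the equations.

*Separation of e_N and f_N.* After their first action, both lie over g₁.

For e_N, all γ₁-paths stay in the part of the list coming from A₁. No path staying there reaches g₀, so the mode is A. From any list in the orbit, α enters T₂. All γ₀-paths then stay in T₂, where no staying path reaches q₁. The resulting periodic list has mode 2 and is not pure. Thus the label is A.

For f_N, all γ₁-paths stay in B₁, where no staying path reaches p. The mode is B, so the label is not A.

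Hence e_N = f_N fails in the model. ∎

### Proof of Corollary 2

Take a sound scheme. Treat its test variables as primitive tests, and replace each expression variable x by 1 +_{tₓ} aₓ, with tₓ and aₓ fresh. By the completeness theorem of [1], the resulting equation has a finite derivation in G + UA_d for some d.

Substituting tests for primitive tests and productive expressions for actions preserves derivations, because it commutes with E. Every e is provably equal to 1 +_{E(e)} (¬E(e);e), whose second branch is productive; see the start of §6. So every instance of the scheme is derivable in G + UA_d.

For finitely many schemes, take the maximum of n and these numbers d, and apply Theorem 1. ∎

## 6. A finite complete system

Until the proof of Theorem 3(3), ≡ means provability in G₀. Write e ≡_β f for β;e ≡ β;f. We use the following standard consequences of the U- and S-axioms, none of which needs S3:

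- e ≡ f if and only if e ≡_β f for all atoms β.
- Modulo ≡_β, tests and guarded choices can be evaluated at β.
- e ≡_β f implies e;g ≡_β f;g.

By structural induction, e ≡_β 1 whenever e accepts β. So e ≡ e +_{¬E(e)} 1, and W2 gives e^(b) ≡ (¬E(e);e)^(b). We may therefore assume that the expressions we recurse on have productive loop bodies.

Call h *absorbing* if h ≡ h;0. Then h is productive and h;g ≡ h for all g. Absorbing expressions are closed under guarded choice and under multiplication on the left.

### Nodes and valuations

Let Z be the set of bisimilarity classes of expressions e;0, and let o be the class of 0. For z ∈ Z, the class e;z is well defined. On each atom, z either rejects or moves to a member of Z.

A *node* is a triple (β,a,z) with z ∈ Z. Let nodes(z) be the set of triples (β,a,z′) describing the moves of z. The *successors* of a node (β,a,z) are the members of nodes(z).

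For a set W of nodes, ∂W is the set of successors of its members that lie outside W. A set of nodes is *thin* if it has at most one node for each atom. Each nodes(z) is thin.

A *valuation* x assigns an absorbing expression to every node. Let x⟨z⟩ be the guarded choice that on β selects the value of z's β-node, or 0 if there is none. For ν = (β,a,z), say that

- x and x′ *agree* at ν if x(ν) ≡_β x′(ν);
- x is *correct* at ν if x(ν) ≡_β a;x⟨z⟩.

Correctness on a set I depends only on the values on I ∪ ∂I, up to agreement.

The next lemma is in the spirit of the unique-solution arguments of [5]. Absorption lets us apply it to an arbitrary set of nodes.

**Lemma 9.** Two valuations that are correct on I and agree on ∂I also agree on I.

*Proof.* Let x be correct on I. Define expressions e[z] recursively:

- b[z] = b;
- on β, a[z] selects a if (β,a,z) ∈ I, and x(β,a,z) otherwise;
- (e +_b f)[z] = e[z] +_b f[z];
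- (e;f)[z] = e[f;z] ; f[z];
- e^(b)[z] = (e[z′])^(b), where z′ = e^(b);z.

Then E(e[z]) = E(e). We claim that

x⟨e;z⟩ ≡ e[z];x⟨z⟩. (5)

For an action, argue atom by atom, using correctness inside I and absorption outside I. Tests, choices and sequences follow directly by induction. For a loop, the induction hypothesis gives

x⟨z′⟩ ≡ x⟨e;z′⟩ +_b x⟨z⟩ ≡ e[z′];x⟨z′⟩ +_b x⟨z⟩,

and W3 applies. This proves (5).

Now let x′ be the second valuation. We may redefine it to equal x outside I. The expressions e[z] are then the same for both valuations. Every z ∈ Z has the form e;o, so (5) gives x⟨z⟩ ≡ e[o];0 ≡ x′⟨z⟩. Correctness now gives agreement on I. ∎

Call W *solvable* if there is a map s from nodes to expressions, equal to 1 outside W, such that ν ↦ s(ν);h is correct on W for every absorbing h.

**Lemma 10.** Let W₁ and W₂ be solvable, and put W = W₁ ∪ W₂. If ∂W₁ and ∂W₂ ∪ ∂W are thin, then W is solvable.

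*Proof.* Let s₁ and s₂ be the witnesses, and write β(ν) for the atom of ν. By thinness we can define

f = {β(ν): s₂(ν)} over ν ∈ ∂W₁, and g = {β(ν): s₁(ν)} over ν ∈ ∂W₂ ∩ W₁.

Let c be the sum of the atoms listed in g, and put ℓ = (g;f)^(c). For absorbing h, put

x₁(ν) = s₁(ν);f;ℓ;h and x₂(ν) = s₂(ν);ℓ;h.

Each xᵢ is correct on Wᵢ. With β = β(ν), we have:

- If ν ∈ ∂W₁, then x₁(ν) ≡ f;ℓ;h ≡_β x₂(ν).
- If ν ∈ ∂W₂ ∩ W₁, then x₂(ν) ≡ ℓ;h ≡_β g;f;ℓ;h ≡_β x₁(ν), by W1.
- If ν ∈ ∂W, thinness gives β ≰ c, so x₂(ν) ≡ ℓ;h ≡_β h.

The first two cases cover ∂(W₁ ∩ W₂). By Lemma 9, x₁ and x₂ agree on W₁ ∩ W₂.

Define s(ν) to be s₂(ν);ℓ on W₂, s₁(ν);f;ℓ on W₁ ∖ W₂, and 1 elsewhere. The valuation ν ↦ s(ν);h agrees with x₁ on W₁ and with x₂ on W₂ ∪ ∂W. By the three cases above, it agrees with each xᵢ on Wᵢ ∪ ∂Wᵢ. So it is correct on W. ∎

Define sets of nodes V(e,z) by

- V(b,z) = ∅;
- V(a,z) = {(β,a,z) : β an atom};
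- V(e +_b f, z) = V(e,z) ∪ V(f,z);
- V(e;f, z) = V(e, f;z) ∪ V(f,z);
- V(e^(b), z) = V(e, e^(b);z).

**Lemma 11.** V(e,z) is solvable, and ∂V(e,z) ⊆ nodes(z).

*Proof.* A direct induction shows that if e moves on β, then the β-node of e;z belongs to V(e,z). Hence

nodes(e;z) ⊆ V(e,z) ∪ nodes(z).

The boundary inclusion follows by a second induction. It uses this inclusion for f;z in the sequencing case, and for e^(b);z in the loop case.

We prove solvability by induction on e, for all z at once. Tests are trivial. The loop case is an instance of the induction hypothesis. For choice and sequencing apply Lemma 10 with W₂ = V(f,z); the boundary inclusions supply thinness.

For an action a, let d be the sum of the atoms on which z moves. Let c be the sum of the atoms on which its outcome is (a,z). Put s(ν) = a;d;(a;d)^(c) on V(a,z). Then W1 gives

s(ν);h ≡ a;d;(s(ν);h +_c h),

which is the required correctness. ∎

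### Proof of Theorem 3

**(1)** Suppose e ∼ f. By Lemma 11 applied to e +_1 f, some valuation x is correct on I = V(e,o) ∪ V(f,o). For this I, the construction in Lemma 9 replaces each action a of e or f by a guarded choice that selects a on every atom. So e[o] ≡ e and f[o] ≡ f. Since e;o = f;o, equation (5) gives

e;0 ≡ x⟨e;o⟩ = x⟨f;o⟩ ≡ f;0.

**(2)** If e ∼ f, then also e;a ∼ f;a. Part 1 proves both premises of (C), which gives completeness.

For soundness of (C), relate lists u and u′ when u 0 ∼ u′ 0 and u a 0 ∼ u′ a 0. The first condition shows that u and u′ move on the same atoms with the same actions. Their successors are again related. On an atom where neither moves, u accepts exactly when u a 0 moves, so the second condition shows that they agree on acceptance. The relation is therefore a bisimulation.

**(3)** Soundness holds because bisimilarity implies language equality. For completeness, let ≡ now denote provability of the judgment =.

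If L(k) = ∅, then k ∼ k;0. So k ≡ 0 by part 2 and S3.

For expressions e and k, define a pruning pr(e,k):

- pr(b,k) = b;
- pr(a,k) is 0 if L(k) = ∅, and a otherwise;
- pr(e +_b f, k) = pr(e,k) +_b pr(f,k);
- pr(e;f, k) = pr(e, f;k) ; pr(f,k);
- pr(e^(b), k) = pr(e, e^(b);k)^(b).

By induction, pr(e,k);k ≡ e;k. The action case uses the preceding observation and S3. In the loop case, ℓ = e^(b);k satisfies ℓ ≡ pr(e,ℓ);ℓ +_b k, and W3 applies.

A second induction, using these equalities, shows that L(uk) ≠ ∅ for every list u reached from pr(e,k) by at least one move.

So e ≡ pr(e,1), and every move reachable from pr(e,1) leads to a nonempty language. Two expressions with this property and the same language are bisimilar. Thus L(e) = L(f) implies, by part 2,

e ≡ pr(e,1) ≡ pr(f,1) ≡ f. ∎

**Scope.** Rule (C) is unsound in the presence of S3, which is why part 3 uses two judgments. We do not decide whether language equivalence has a finite Horn axiomatization with a single judgment. We make no claim about the weighted or probabilistic axiom systems.

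## References

1. S. Smolka, N. Foster, J. Hsu, T. Kappé, D. Kozen, A. Silva. *Guarded Kleene Algebra with Tests: Verification of Uninterpreted Programs in Nearly Linear Time.* POPL 2020. arXiv:1907.05920.
2. T. Schmid, T. Kappé, D. Kozen, A. Silva. *Guarded Kleene Algebra with Tests: Coequations, Coinduction, and Completeness.* ICALP 2021. arXiv:2102.08286.
3. T. Kappé, T. Schmid, A. Silva. *A Complete Inference System for Skip-free Guarded Kleene Algebra with Tests.* ESOP 2023. arXiv:2301.11301.
4. T. Kappé, T. Schmid. *A General Completeness Theorem for Skip-free Star Algebras.* arXiv:2501.15325.
5. C. Grabmayer, W. Fokkink. *A Complete Proof System for 1-Free Regular Expressions Modulo Bisimilarity.* LICS 2020. arXiv:2004.12740.
6. C. Grabmayer. *Milner's Proof System for Regular Expressions Modulo Bisimilarity is Complete.* LICS 2022. arXiv:2209.12188.
7. J. Rooduijn, D. Kozen, A. Silva. *A Cyclic Proof System for Guarded Kleene Algebra with Tests.* arXiv:2405.07505.
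8. T. Kappé. *On Propositional Program Equivalence.* arXiv:2507.07480.
9. S. Van Koevering, W. Różowski, A. Silva. *Weighted GKAT: Completeness and Complexity.* ICALP 2025. arXiv:2504.20385.
10. S. Van Koevering, A. Silva, C. Zhang, T. Kappé. *CF-GKAT: A Complete Calculus for Non-Local Control Flow.* arXiv:2611.14201.
11. T. Schmid, W. Różowski, A. Silva, J. Rot. *Processes Parametrised by an Algebraic Theory.* ICALP 2022. arXiv:2202.06901.
12. Bucknell University Honors Thesis no. 754, on completeness of GKAT, Spring 2026. digitalcommons.bucknell.edu/honors_theses/754.
13. W. Różowski, T. Kappé, D. Kozen, T. Schmid, A. Silva. *Probabilistic Guarded KAT Modulo Bisimilarity: Completeness and Complexity.* ICALP 2023.
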